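\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Surj}{\mathrm{Surj}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
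\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\sH}{\mathscr H}
\newcommand{\Hk}{\mathsf H}
\newcommand{\RG}{R\Gamma}
\newcommand{\half}{\tfrac12}

\title[The Hecke eigensheaf for the projective line minus four points]
{A short proof of the explicit geometric Langlands correspondence
for the projective line minus four points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article concerns an irreducible rank 2 local system $E$ with unipotent
monodromy on the projective line minus four points. For pure $E$, uit de Bos
showed that the Hecke eigensheaf of $E$ is the intermediate extension of $E$
itself, placed on a canonical open substack of the stack of parabolic bundles.
We give a short proof that does not need purity. It rests on the observation
that the Hecke transform is cuspidal as a function of the point of
modification, and is therefore determined by its generic stalk.
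\end{abstract}

\maketitle

\section{Introduction}

This article gives a short proof of uit de Bos's description \cite{udB} of the
tamely ramified geometric Langlands correspondence for $\mathrm{GL}_2$ on
$X=\bP^1_k$, with ramification at four rational points $D=\{\infty,0,1,t\}$.
The field $k$ is finite or algebraically closed, of any characteristic.
We put $U=X\setminus D$. We write $\Bun^d$ for the stack of rank 2 parabolic
bundles of degree $d$, and $\Coh$ for the stack of parabolic torsion sheaves of
length 1. A local system $E$ on $U$ gives a local system on the open substack
of $\Coh$ of sheaves supported in $U$, and $j_{!*}E$ denotes its intermediate
extension.

\begin{thm}\label{thm:main}
There is a canonical open embedding $\alpha\colon\Coh\hookrightarrow\Bun^1$
with the following properties. Let $E$ be an irreducible rank 2 local system
on $U$ with unipotent monodromy.
\begin{enumerate}
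\item There is a Hecke eigensheaf $\Aut_E$ for $E$ that is an irreducible
perverse sheaf on each $\Bun^d$ and satisfies
\[
  \Aut_E|_{\Bun^1}=\alpha_!\,j_{!*}E.
\]
\item The restriction to $\Bun^1$ of any Hecke eigensheaf for $E$ is
$W\otimes\alpha_!\,j_{!*}E$, for some sheaf $W$ on $\operatorname{Spec}k$.
\end{enumerate}
\end{thm}

For $k$ finite and $E$ pure, part (1) is the main theorem of \cite{udB}, where
$\alpha$ is called $j^{\mathrm{rel}}$. As there, the Hecke property is required
over the whole stack of torsion sheaves, including the points above $D$.
Part (2) justifies speaking of \emph{the} eigensheaf.
(Eigensheaves with unipotent ramification on general curves were constructed by
Drinfeld \cite{Dri} and Heinloth \cite{Hei}, and Arinkin \cite{Ari} studied the
four-point case for connections. We do not use these constructions.
The article \cite{udB} also contains a separate formula for the matrices of the
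Hecke operators on cusp forms, which is neither used nor treated here.)

The proof in \cite{udB} classifies all length 1 modifications of the relevant
bundles in coordinates. It then compactifies the Hecke correspondence, proves a
cleanness statement on the compactification, and combines the decomposition
theorem with a list of all stalks of the Hecke transform. We replace these
steps by two observations. First, the maps from a varying semistable bundle to
a fixed bundle form vector bundles over very simple strata, and this implies
that the Hecke transform is cuspidal in the torsion sheaf variable
(Propositions \ref{prop:vanishing} and \ref{prop:transform-cuspidal}).
Second, the cusp conditions force a generic isomorphism to extend everywhere
(Proposition \ref{prop:extension}). They also show, through one Euler
characteristic, that the generic stalk is tame and unramified on $U$.

Several ideas are taken from \cite{udB}: the embedding and the candidate
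eigensheaf; the counting of maps from line bundles, done there for functions
(Section 5); the function-level form of part (2) (Section 8); and the plan of
recognising a rank 4 local system from its symmetry and one boundary fibre
(Sections 12 and 13). We write $\alpha$ as a tubular mutation in the sense of
Lenzing and Meltzer \cite{LM}. The local statement in Proposition
\ref{prop:L-cuspidal} is due to Heinloth \cite[Section 4]{Hei}.
Stratifying maps by their image, and deducing cleanness from the vanishing of
constant terms, are familiar devices; compare \cite{FGV} and \cite{DG}.
Everything we need from this list is proved below.

\subsection{Overview of the contents}
Section \ref{sec:recollections} fixes notation and states the standard facts we
use. Section \ref{sec:embedding} constructs $\alpha$.
Section \ref{sec:cusp} introduces the cusp conditions on torsion sheaves and
proves the extension principle. In Section \ref{sec:perversity} we define
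$\Aut_E$ and show that it is perverse. Section \ref{sec:transform} establishes
the cuspidality and symmetry of the Hecke transform, and
Section \ref{sec:proof} computes its generic stalk and finishes the proof.

\section{Recollections on parabolic sheaves and cohomology}
\label{sec:recollections}

\subsection{Parabolic sheaves}
A \emph{parabolic sheaf} $\cF$ is a coherent sheaf $\cF^0$ on $X$ together
with, for each $x\in D$, a chain of coherent sheaves
$\cdots\to\cF^{(i,x)}\to\cF^{(i+1,x)}\to\cdots$ with $\cF^{(0,x)}=\cF^0$.
Advancing the chain by two steps must tensor it by $\cO(x)$, and two
consecutive maps must compose to the natural map. Advancing by one step defines
the twist $\cF(\half x)$, and we write $T_x\cF=\cF(-\half x)$. From now on, a
\emph{bundle} is a parabolic sheaf whose terms are all locally free.

We regard $\cO$ as a line bundle by $\cO^{(i,x)}=\cO(\lfloor i/2\rfloor x)$.
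Every line bundle is isomorphic to a unique twist $\cO(n+\half I)$ with
$n\in\bZ$ and $I\subset D$. Parabolic sheaves form an abelian category of
homological dimension 1, namely that of coherent sheaves on a weighted
projective line of type $(2,2,2,2)$. In this category (see \cite{GL,Yok}),
\begin{align}
  \Ext^i(\cO(n+\half I),\cF)&=H^i\bigl(X,\cF(-n-\half I)^0\bigr),
  \label{eq:hom}\\
  \Ext^1(\cF,\cG)&=\Hom(\cG,\cF\otimes\omega)^*,
  \qquad \omega=\cO(-2+\half D).\label{eq:serre}
\end{align}
Stability refers to the slope
\[
  \mu(\cF)=\frac1{\rk\cF}\Bigl(2\deg\cF^0+
  \sum_{x\in D}\bigl(\deg\cF^{(1,x)}-\deg\cF^0\bigr)\Bigr).
\]
Thus $\mu(\cO(n+\half I))=2n+\#I$, so there are eight line bundles of each
integer slope, and $\mu(\omega)=0$. By \eqref{eq:serre}, semistable bundles
satisfy
\begin{equation}\label{eq:slopes}
  \Hom(\cG,\cF)=0=\Ext^1(\cF,\cG)\qquad\text{if }\mu(\cF)<\mu(\cG).
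\end{equation}
In particular, an \emph{unstable} (that is, not semistable) rank 2 bundle
splits as a sum $L_1\oplus L_2$ of line bundles with $\mu(L_1)>\mu(L_2)$.

\subsection{Moduli stacks}
The stack $\Bun^d$ classifies rank 2 bundles with $\deg\cF^{(i,x)}=d+i$ for all
$i$ and $x$. It is smooth and connected of dimension 0, and we put
$\Bun=\bigsqcup_d\Bun^d$. A bundle $\cF\in\Bun^d$ has slope $d+2$. For a line
bundle $L$, formulas \eqref{eq:hom} and \eqref{eq:serre} give
\begin{equation}\label{eq:rr}
  \chi(L,\cF)=\mu(\cF)-\mu(L)=-\chi(\cF,L),
  \qquad\text{where }\chi=\dim\Hom-\dim\Ext^1 .
\end{equation}

The stack $\Coh$ classifies parabolic sheaves $\cT$ whose terms are all torsion
of length 1. Let $M$ be its rigidification by the scalar automorphisms (this is
$\overline{\Coh}{}^1_{0,D}$ in \cite{udB}). The line $\Hom(\cO(2),\cT)$ gives a
splitting $\Coh=M\times B\Gm$, and hence a $\Gm$-torsor $M\to\Coh$.

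The support map $\Supp\colon M\to X$ is an isomorphism over $U$, which defines
$j\colon U\hookrightarrow M$. Near $x\in D$, a point of $\Coh$ consists of two
lines and maps $a,b$ between them in opposite directions, whose product is the
local coordinate of the support. So over a neighbourhood of $x$, the stack $M$
is open in $[\bA^2/\Gm]$, where the weights are $(1,-1)$ and $\Supp=ab$.
The fibre over $x$ is the union of the two divisors
\[
  Z_{x,i}=\{\cT:\ \cT^{(i-1,x)}\to\cT^{(i,x)}\text{ is zero}\}
  \cong[\bA^1/\Gm],\qquad i=1,2.
\]
They meet in one point $k_x^0$, of codimension 2. We call the $Z_{x,i}$ the
eight \emph{boundary divisors}. Removing one of the two over each $x$ leaves an
open substack that maps isomorphically to $X$; we call it a \emph{section}.
The sixteen sections cover the complement of the four points $k^0_x$.

\subsection{Hecke operators}
Let $\ell$ be a prime invertible in $k$. Our coefficient field $\Lambda$ is
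$\overline{\bQ}_\ell$ or a finite extension of $\bQ_\ell$, and irreducibility
of $E$ is meant over $\overline{\bQ}_\ell$. We use the formalism of
\cite{BBD,LO}, with derived functors. Cohomology is always taken over an
algebraically closed field. Intermediate extensions are normalised to lie
generically in degree 0. We fix $E$ as in Theorem \ref{thm:main} and write
$\cL=j_{!*}E$, both on $M$ and on $\Coh$.

Let $\cH$ be the stack of exact sequences $0\to\cF\to\cE\to\cT\to0$ with
$\cF,\cE\in\Bun$ and $\cT\in\Coh$. It has maps
$p=(\cE,\cT)\colon\cH\to\Bun\times M$ and $q=\cF\colon\cH\to\Bun$.
A \emph{Hecke eigensheaf} for $E$ is a perverse sheaf $F$ on $\Bun$ with
\[
  \Hk F\cong F\boxtimes\cL,\qquad\text{where }\Hk F=p_!q^*F[1].
\]
(In \cite[Section 13]{udB}, both sides are shifted once more.)
For a rank 2 bundle $\cG$, let $Q^d(\cG)$ be the scheme of subsheaves
$\cF\subset\cG$ with $\cF\in\Bun^d$. For $\cE\in\Bun^{d+1}$ we have
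$p^{-1}(\{\cE\}\times M)=Q^d(\cE)$, and its fibre over $x\in U$ is the
projective line $\bP(\cE|_x)$.

\subsection{Standard facts on cohomology}
\begin{enumerate}
\item[(C1)] A constructible sheaf $G$ of generic rank $r$ on $\bP^1$ has Euler
characteristic $2r-\sum_x(r-\dim G_x+\mathrm{Sw}_xG)$. This is the
Grothendieck--Ogg--Shafarevich formula \cite[Expos\'e X]{SGA5}.
\item[(C2)] If a complex $C$ on a vector space $W$ is equivariant for scaling,
then $\RG_c(W,C)$ is the $!$-stalk of $C$ at $0$. This is the contraction
lemma, in the form dual to \cite[Lemma 0.3]{Hei}.
\item[(C3)] Let $Y'\to Y$ be a torsor of finite type stacks under a connected
linear group $G$. Then $\RG_c(Y,C)=0$ if and only if $\RG_c(Y',C)=0$.
Indeed, the $!$-pushforward of $C$ to $BG$ has stalk $\RG_c(Y',C)$, and its top
cohomology sheaf is constant and gives the top cohomology of $\RG_c(Y,C)$.
\item[(C4)] The tame fundamental group of a smooth connected curve does not
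change under an extension of algebraically closed base fields
\cite[Theorem 1.1]{Lan}.
\end{enumerate}

\section{Identifying $\Coh$ with the semistable locus}\label{sec:embedding}

Let $N_1=\cO(2)$, $N_2=\cO(\half D)$ and $N=N_1\oplus N_2\in\Bun^2$. Both $N_i$
have slope 4, and the line bundles of slope 3 are the $N_i(-\half x)$.
By \eqref{eq:hom}, $\Hom(N_i(-\half x),N)$ is spanned by the inclusion into
$N_i$. Consequently,
\begin{equation}\label{eq:not-both}
  \text{no line bundle of slope at least 3 has non-zero maps to both
  $N_1$ and $N_2$.}
\end{equation}

For $\cT\in\Coh$, the space $\Hom(N_i,\cT)$ is a line. If $\cT$ is supported at
$x\in D$, this line is identified with $\cT^{(i-1,x)}$, because
$N_i\cong\cO(\frac{1-i}2x)$ near $x$. So the evaluation map in the following
definition is surjective in both even and odd parabolic degrees.

\begin{defin}
We define $\alpha\colon\Coh\to\Bun^1$ by
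\[
  \alpha(\cT)=\ker\Bigl(\,\bigoplus_{i=1,2}\Hom(N_i,\cT)\otimes N_i
  \longrightarrow\cT\Bigr).
\]
\end{defin}

This is the ``generic modification'' of $N$ by which \cite{udB} defines its
embedding.

\begin{prop}\label{prop:alpha}
\leavevmode
\begin{enumerate}
\item The map $\alpha$ is an isomorphism onto the open substack of semistable
bundles.
\item The space $\Hom(N_i(-\half x),\alpha(\cT))$ has dimension 1 if
$\cT\in Z_{x,i}$ and is zero otherwise. In particular, $\alpha(\cT)$ is stable
if and only if $\cT$ is supported in $U$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:not-both}, a line subbundle of $\alpha(\cT)$ of slope at least 4
would be one of the summands $N_i$. Neither lies in the kernel, so
$\alpha(\cT)$ is semistable. Restricting maps $N_i\to\cT$ to $N_i(-\half x)$
amounts to applying $\cT^{(i-1,x)}\to\cT^{(i,x)}$, which proves (2).

Conversely, let $\cE\in\Bun^1$ be semistable. Each $\Hom(\cE,N_i)$ is a line by
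\eqref{eq:slopes} and \eqref{eq:rr}. The natural map
$\cE\to\bigoplus_i\Hom(\cE,N_i)^*\otimes N_i$ is injective, since otherwise its
image would be a line bundle of slope at least 3, contradicting
\eqref{eq:not-both}. Its cokernel $\cT$ lies in $\Coh$ by a count of degrees.
Both summands map non-trivially to $\cT$, because $\cE$ contains neither.

Thus every $\cT$, and every semistable $\cE$, occurs in an exact sequence
\[
  0\to\cE\to(V_1\otimes N_1)\oplus(V_2\otimes N_2)\to\cT\to0
\]
in which the $V_i$ are lines and all four components of the two maps are
non-zero. Such a sequence identifies $V_i$ with both $\Hom(N_i,\cT)$ and
$\Hom(\cE,N_i)^*$, so the two constructions are mutually inverse. They work in
families. Indeed, the groups $\Ext^1(N_i,\cT)$ and $\Ext^1(\cE,N_i)$ vanish, so
the $\Hom$ spaces form line bundles compatible with base change, and a
fibrewise injective map of bundles has flat cokernel.
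\end{proof}

Twisting preserves (semi)stability. Hence $\alpha_d=T_\infty^{1-d}\circ\alpha$
identifies $\Coh$ with the semistable locus of $\Bun^d$, and part (2) matches
the eight line bundles of slope $d+2$ with the eight boundary divisors.

\section{Cusp conditions on torsion sheaves}\label{sec:cusp}

\begin{defin}
A bounded constructible complex $C$ on $M$, over any extension of $k$, is
\emph{cuspidal} if $\RG_c(M,C)=0$ and $\RG_c(Z,C)=0$ for each boundary
divisor $Z$.
\end{defin}

The complement of a section $X\subset M$ is a disjoint union of four boundary
divisors. Given the conditions on the $Z$, the condition on $M$ is therefore
equivalent to $\RG(X,C)=0$, for any choice of section. The hypercohomology
spectral sequence then gives, for all $i$,
\begin{equation}\label{eq:ss}
  H^1(X,\sH^iC)=0,\qquad H^0(X,\sH^iC)\cong H^2(X,\sH^{i-1}C).
\end{equation}

\subsection{Cohomological properties of $E$}
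Let $\bar E$ be the underived direct image of $E$ on $X$. The restriction of
$\cL$ to each section is $\bar E$, and $\cL=\Supp^*\bar E$ away from the points
$k_x^0$.

\begin{lemma}\label{lem:E}
The local system $E$ is geometrically irreducible, $\bar E_x$ has dimension 1
for every $x\in D$, and $\RG(X,\bar E)=0$.
\end{lemma}

\begin{proof}
We may take $\Lambda=\overline{\bQ}_\ell$. Being irreducible, $E$ is
geometrically semisimple. A rank 1 summand would have trivial local monodromy
and so be constant. If $E$ were geometrically reducible, it would therefore
come from a representation of the abelian group $\mathrm{Gal}(\bar k/k)$, and
be reducible. It follows that $H^0(X,\bar E)=H^2(X,\bar E)=0$. Unipotent
monodromy is tame, so (C1) gives
$-\dim H^1(X,\bar E)=\sum_{x\in D}(\dim\bar E_x-1)$. Each term on the right is
non-negative, so both sides vanish.
\end{proof}

\begin{prop}\label{prop:L-cuspidal}
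The complex $\cL$ is cuspidal.
\end{prop}

\begin{proof}
By Lemma \ref{lem:E}, only the boundary divisors need attention. We work over
$\bar k$ and omit Tate twists. Let $B$ be the punctured strict henselisation of
the $(a,b)$-plane at the origin. The stalk of the intermediate extension at the
origin is $\cL_0=\tau_{\le1}\RG(B,\cL)$.

Cover $B$ by $B_a=\{a\ne0\}$ and $B_b=\{b\ne0\}$, and let
$w\colon B_{ab}\hookrightarrow B$ be their intersection. The Kummer classes
$\kappa(a),\kappa(b)$ form a basis of $H^1(B_{ab},\Lambda)$. The monodromy of
$E$ is unipotent and non-trivial, so on $B$ there is an exact sequence
\[
  0\to\Lambda\to\cL\to w_!\Lambda\to0
\]
whose class on $B_{ab}$ is a non-zero multiple of
$\kappa(ab)=\kappa(a)+\kappa(b)$. Hence $H^0(B_{ab},\cL)=\Lambda$, and
$\kappa(a)+\kappa(b)$ spans the kernel of
$H^1(B_{ab},\Lambda)\to H^1(B_{ab},\cL)$.

Let $Y\subset B_a$ be the punctured axis $b=0$. With constant coefficients, the
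cohomology of both $B_a$ and $Y$ has basis $1,\kappa(a)$. So
$\RG(B_a,w_!\Lambda)=0$ and
\[
  \RG(B_a,\Lambda)\cong\RG(B_a,\cL)\cong\RG(Y,\cL).
\]
The same holds for $B_b$. By Mayer--Vietoris, $H^0(B,\cL)=\Lambda$, and
$H^1(B,\cL)$ is the line spanned by $(\kappa(a),-\kappa(b))$. Thus
$\cL_0\to\RG(Y,\cL)$ is an isomorphism. This says that the restriction of $\cL$
to the axis $\bA^1=\{b=0\}$ has zero $!$-stalk at the origin. By (C2) and (C3),
$\RG_c([\bA^1/\Gm],\cL)=0$. The other axis is treated in the same way.
\end{proof}

\subsection{Extending generic isomorphisms}

\begin{lemma}\label{lem:bounds}
Let $C$ be cuspidal and generically isomorphic to $P\otimes E$, where $P$ is a
complex of vector spaces in degrees at most $c$. Then the stalks of $C$ lie in
degrees at most $c+1$ at the points $k^0_x$, and at most $c$ elsewhere.
In particular, a cuspidal complex that vanishes generically is zero.
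\end{lemma}

\begin{proof}
Let $X\subset M$ be a section. Since $E$ has no constant quotient, all the
groups $H^2(X,\sH^iC)$ vanish. By \eqref{eq:ss}, so do all $H^0(X,\sH^iC)$.
For $i>c$, the sheaf $\sH^iC|_X$ has finite support, so it is zero.
Next, pull $C$ back to the chart $\bA^1$ of a boundary divisor. By (C3) we have
$\RG_c(\bA^1,C)=0$, so $C_0\cong\RG_c(\Gm,C)[1]$ lies in degrees at most $c+1$.
If $P=0$, these bounds hold for every $c$.
\end{proof}

\begin{prop}\label{prop:extension}
Let $S\subset M$ be open, and let $K$ be a complex on $S\times M$ that is
cuspidal on every geometric fibre $\{s\}\times M$. Let $O\subset S\times M$ be
an open substack that meets each of these fibres. Then every isomorphism
$K\cong\cL\boxtimes\cL$ over $O$ extends to an isomorphism over $S\times M$.
\end{prop}

\begin{proof}
Let $\iota$ be the inclusion of the complement of $O$, and let $s\in S$ be a
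point of codimension $c$. The stalk $\cL_s$ lies in degrees at most $c$, so
Lemma \ref{lem:bounds} applies on the fibre over $s$ with $P=\cL_s$. A point of
this fibre outside $O$ has codimension $c+2$ in $S\times M$ if it lies over
some $k^0_x$, and $c+1$ otherwise. So at every point outside $O$, the stalk of
$K$ lies in degrees strictly below the codimension. In other words,
$\iota^*K[2]$ lies in perverse degrees at most $-1$.

On the other hand, $\cL\boxtimes\cL$ is the intermediate extension of
$E\boxtimes E$, so $\iota^!(\cL\boxtimes\cL)[2]$ lies in perverse degrees at
least 1. The obstruction to extending a morphism from $O$ lies in
\[
  \Hom\bigl(\iota^*K,\iota^!(\cL\boxtimes\cL)[1]\bigr)=0.
\]
We obtain a morphism $K\to\cL\boxtimes\cL$. On each fibre, its cone is cuspidal
by Proposition \ref{prop:L-cuspidal} and vanishes generically. By Lemma
\ref{lem:bounds}, the cone is zero.
\end{proof}

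\section{Definition and perversity of the eigensheaf}\label{sec:perversity}

\begin{defin}
Let $A$ be the complex on $\Bun$ whose restriction to $\Bun^d$ is
$A^d=(\alpha_d)_!\cL$, so that $T_\infty^*A=A$. Let $\lambda=\bar E|_\infty$,
a rank 1 sheaf on $\operatorname{Spec}k$. We define $\Aut_E$ by
\[
  \Aut_E|_{\Bun^d}=A^d\otimes\lambda^{\otimes(1-d)}.
\]
\end{defin}

\begin{thm}\label{thm:perverse}
Each $A^d$ is an irreducible perverse sheaf.
\end{thm}

We deduce this from the first half of the next proposition. The second half is
the source of the cuspidality of $\Hk A$.

\begin{prop}\label{prop:vanishing}
The following hold over any algebraically closed extension of $k$.
\begin{enumerate}
\item If $L,L'$ are line bundles with $L\oplus L'\in\Bun^d$, then
$\RG_c(\Ext^1(L,L'),A)=0$. Here $A$ is pulled back along the map sending an
extension to its middle term.
\item If $\cG$ is a rank 2 bundle with $\mu(\cG)>d+2$, then
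$\RG_c(Q^d(\cG),A)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Call a stack $Y$ over $\Bun^d$ \emph{null} if $\RG_c(Y,A)=0$. Let $\cG$ be a
line bundle or a bundle as in (2). Let $\Map(\cG)$ be the stack of maps
$\cF\to\cG$ with $\cF\in\Bun^d$ semistable.

\emph{The stack $\Map(\cG)$ is null.} Consider $\dim\Hom(\cF,\cG)$ as a
function on the semistable locus $\Coh$. If $\cG$ is semistable of slope
different from $d+2$, it is constant by \eqref{eq:slopes}. If $\cG$ is a line
bundle of slope $d+2$, it equals $\dim\Hom(\cG\otimes\omega^{-1},\cF)$ by
\eqref{eq:rr} and \eqref{eq:serre}. By Proposition \ref{prop:alpha}, it is then
constant on one boundary divisor and on its complement. The same is true if
$\cG$ is unstable, since at most one of its two summands has slope $d+2$.
By Proposition \ref{prop:L-cuspidal} and (C3), a boundary divisor of $\Coh$ and
its complement are both null. Over each of them $\Map(\cG)$ is a vector bundle,
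so it is null.

\emph{Stratification by the image.} For a line bundle $L$, let
$\Surj(L)\subset\Map(L)$ be the substack of surjections. We stratify
$\Map(\cG)$ by the rank and the degrees of the terms of the cokernel. The strata
are the zero section, the locus of injections, and finitely many loci
\[
  \bigl[\bigl(\Surj(L)\times(\Hom(L,\cG)\setminus0)\bigr)/\Gm\bigr]
\]
on which the image is isomorphic to a given line bundle $L$. The zero section
is null. By the K\"unneth formula and (C3), the stratum of $L$ is null whenever
$\Surj(L)$ is.

If $\cG$ is a line bundle, one stratum is $\Surj(\cG)$, and the other non-zero
strata have $\mu(L)<\mu(\cG)$. Since $\Surj(L)$ is empty for $\mu(L)<d+2$,
induction on the slope shows that every $\Surj(L)$ is null. This gives (1) by
(C3), because $\Surj(L)$ is the quotient of the semistable locus in
$\Ext^1(L,L')$ by $\Hom(L,L')\rtimes\Gm$. For $\cG$ as in (2), it follows that
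the only remaining stratum, that of the injections, is null too. This stratum
is the semistable locus in $Q^d(\cG)$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perverse}]
Let $\cE=L_1\oplus L_2\in\Bun^d$ with $\mu(L_1)>\mu(L_2)$. By \eqref{eq:hom}
and \eqref{eq:slopes}, we have $\Ext^1(\cE,\cE)=\Ext^1(L_1,L_2)$. So the map
$\Ext^1(L_1,L_2)\to\Bun^d$ is smooth at $0$. The pullback of $A$ is equivariant
for scaling, so its $!$-stalk at $0$ vanishes by (C2) and Proposition
\ref{prop:vanishing}(1). Thus $A^d$ has zero $!$-stalks at all unstable points,
and $(\alpha_d)_!\cL=(\alpha_d)_*\cL$. It follows that $A^d$ is the intermediate
extension of an irreducible local system on a stack of dimension 0.
\end{proof}

\section{The Hecke transform is cuspidal and symmetric}\label{sec:transform}

\begin{prop}\label{prop:transform-cuspidal}
\leavevmode
\begin{enumerate}
\item For every geometric point $\cE$ of $\Bun$, the restriction of $\Hk A$ to
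$\{\cE\}\times M$ is cuspidal.
\item If $z$ is the open point of $Z_{x,i}$, then
$(\Hk A)|_{\Bun\times\{z\}}\cong T_x^*A$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cE\in\Bun^{d+1}$, so that $\mu(\cE)=d+3$. By base change and Proposition
\ref{prop:vanishing}(2),
\[
  \RG_c(\{\cE\}\times M,\Hk A)=\RG_c(Q^d(\cE),A)[1]=0.
\]
Let $\cG\subset\cE$ be the bundle that agrees with $\cE$ away from $x$ and has
$\cG^{(i-1,x)}=\cG^{(i,x)}=\cE^{(i-1,x)}$. For $\cF\in Q^d(\cE)$, the quotient
$\cE/\cF$ lies in $Z_{x,i}$ exactly when $\cF^{(i,x)}=\cE^{(i-1,x)}$, that is,
when $\cF\subset\cG$. Since $\mu(\cG)=d+\frac52$, the same proposition gives
\[
  \RG_c(\{\cE\}\times Z_{x,i},\Hk A)=\RG_c(Q^d(\cG),A)[1]=0.
\]
This proves (1).

A point of $Q^d(\cG)$ is a choice of $\cF^{(i-1,x)}$ strictly between
$\cE^{(i-3,x)}$ and $\cE^{(i-1,x)}$. As $\cE$ varies, these choices form a
$\bP^1$-bundle over $\Bun$, along which the pushforward of $q^*A$ vanishes, as
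we have just seen. The choice $\cE^{(i-2,x)}$ gives the section $\cF=T_x\cE$,
with quotient $k_x^0$. Every other choice has quotient $z$. The triangle for
this section and its complement proves (2).
\end{proof}

\begin{lemma}\label{lem:unstable}
Let $\cE$ be an unstable geometric point of $\Bun$. For any complex $F$ on
$\Bun$, the restriction of $\Hk F$ to $\{\cE\}\times U$ is an extension of two
constant complexes. Moreover, $\Hk A$ vanishes on $\{\cE\}\times M$.
\end{lemma}

\begin{proof}
Write $\cE=L_1\oplus L_2$ with $\mu(L_1)>\mu(L_2)$. Since $U\subset\bA^1$, we
may identify $\cO(-x)$ with $\cO(-1)$ in the family of all $x\in U$. The point
$L_1|_x$ of $\bP(\cE|_x)$ gives the unstable subsheaf $L_1\oplus L_2(-1)$. The
other points are graphs of maps $L_2\to L_1|_x$. They give the extensions
classified by the connecting map
\[
  \Hom(L_2,L_1|_x)\to\Ext^1(L_2,L_1(-1)).
\]
As $\Ext^1(L_2,L_1)=0$, this is a surjection of vector bundles over $U$. The two
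pieces therefore contribute constant complexes. Up to shift and twist, their
values are the stalk of $F$ at $L_1\oplus L_2(-1)$ and
$\RG_c(\Ext^1(L_2,L_1(-1)),F)$. For $F=A$, the first is zero by definition and
the second by Proposition \ref{prop:vanishing}(1). So $\Hk A$ is cuspidal and
generically zero on $\{\cE\}\times M$, and Lemma \ref{lem:bounds} applies.
\end{proof}

Let $\bar\alpha\colon M\to\Bun^1$ be the composite of $M\to\Coh$ and $\alpha$.
By the lemma, we only have to understand the complex
\[
  K=(\bar\alpha\times\mathrm{id})^*\Hk A\qquad\text{on }M\times M.
\]
We will use the following description of $\bar\alpha$. Let $\Gm=\Aut(N_2)$ act
on $Q=Q^1(N)$, and let $Q^\circ\subset Q$ be the semistable locus. By
Section \ref{sec:embedding}, this is the locus where both $N_i$ map
non-trivially to the quotient. So taking the quotient sheaf is a $\Gm$-torsor
$\rho\colon Q^\circ\to M$, and taking the subsheaf induces $\bar\alpha$ on
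$[Q^\circ/\Gm]=M$.

\begin{lemma}\label{lem:symmetric}
Let $\Delta\subset M\times M$ be the locus of pairs with equal support. On the
complement of $\Delta$, the complex $K$ is isomorphic to its pullback under the
exchange of the two factors.
\end{lemma}

\begin{proof}
Let $Y\subset Q\times Q$ consist of the pairs $(\cE_1,\cE_2)$ for which
$N/\cE_1$ and $N/\cE_2$ have distinct supports. For the diagonal action of
$\Gm$, consider
\[
  f=(N/\cE_1,N/\cE_2)\colon[Y/\Gm]\to(M\times M)\setminus\Delta,\qquad
  g=\cE_1\cap\cE_2\colon[Y/\Gm]\to\Bun^0.
\]
The complex $f_!g^*A[1]$ is symmetric. To compute it, factor $f$ through the
map $(\cE_1,N/\cE_2)$ to $[Q/\Gm]\times M$. Away from the support of $N/\cE_1$,
modifications of $N$ and of $\cE_1$ correspond under
$\cE_2\mapsto\cE_1\cap\cE_2$. So, off $\Delta$, this first map is a base change
of $p$, and it pushes $g^*A[1]$ forward to the pullback of $\Hk A$. By
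Lemma \ref{lem:unstable}, that pullback vanishes outside
$[Q^\circ/\Gm]\times M=M\times M$, where it is $K$. Hence $f_!g^*A[1]=K$ off
$\Delta$.
\end{proof}

\section{Proof of the Hecke property}\label{sec:proof}

\subsection{The generic stalk}

\begin{lemma}\label{lem:rank}
The generic stalk $V$ of $K$ lies in degree 0 and has dimension 4.
\end{lemma}

\begin{proof}
Let $\cE\in\Bun^1$ be stable and let $x\in U$ be generic. Line subbundles of
$\cE$ have slope at most 2. So the modifications $\cF_\xi\subset\cE$, for
$\xi\in\bP(\cE|_x)$, are all semistable. We obtain a map $\bP^1\to M$; let
$\psi\colon\bP^1\to X$ be its composite with $\Supp$.

By \eqref{eq:slopes} and \eqref{eq:rr}, each of the eight line bundles $L$ of
slope 2 has a non-zero map to $\cE$, unique up to scalars. By stability, it
makes $L$ a subbundle. These eight subbundles are distinct, so their fibres at
the generic point $x$ are distinct. Now $\Hom(L,\cF_\xi)\neq0$ if and only if
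$\xi=L|_x$. By Proposition \ref{prop:alpha}(2), our $\bP^1$ meets each boundary
divisor in a single point, and these eight points are distinct. It therefore
avoids the $k_x^0$, and $V=\RG(\bP^1,\psi^*\bar E)[1]$.

The map $\psi$ is not constant, and $\psi^{-1}(D)$ has eight points. By (C1)
and Lemma \ref{lem:E}, the Euler characteristic of $\psi^*\bar E$ is $4-8=-4$.
The geometric monodromy group of $E$ is irreducible and infinite, so no normal
subgroup of finite index fixes a non-zero vector of $E$ or of its dual. Hence
$\psi^*\bar E$ has no $H^0$ or $H^2$.
\end{proof}

\begin{prop}\label{prop:generic}
Over $\bar k$, the Galois representation $V$ is isomorphic to $E\boxtimes E$.
\end{prop}

\begin{proof}
We may assume $k=\bar k$. Let $\eta$ be the generic point of $X$, with Galois
group $\Gamma$. Fix a section $X\subset M$, and let
$G=\sH^0(K|_{\eta\times X})$. For $x\in D$, the bundle $T_x\bar\alpha(\eta)$ is
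stable. So Proposition \ref{prop:transform-cuspidal}(2) gives
\begin{equation}\label{eq:boundary}
  \dim G_x=2\quad(x\in D),\qquad G|_{\eta\times\infty}\cong E|_\eta .
\end{equation}

\emph{Ramification.} The sheaf $\sH^{-1}(K|_{\eta\times X})$ has finite support
by Lemma \ref{lem:rank}. So \eqref{eq:ss} shows that $H^0(G)=H^1(G)=0$ on
$X_{\bar\eta}$. In particular, $G$ has no sections with finite support, and its
stalks inject into $V$. By (C1),
\[
  0\le\dim H^2(G)=8-\sum_{x\in X_{\bar\eta}}(4-\dim G_x+\mathrm{Sw}_xG).
\]
Every term of the sum is non-negative, and by \eqref{eq:boundary} the points of
$D$ already contribute at least 8. We conclude that $H^2(G)=0$, and that $G$ is
lisse on $U_{\bar\eta}$ and tame along $D$.

By (C4), $V$ is therefore a representation of the quotient
$\Gamma\times\pi_1^{\mathrm{tame}}(U)$ of $\pi_1(U_\eta)$. We regard it as a
representation of $\Gamma\times\Gamma$. The sheaf $G$ embeds in the underived
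direct image $G'$ of $G|_{U_\eta}$. The stalk of $G'$ at $\infty$ is
$V^{1\times I}$, where $I\subset\Gamma$ is the inertia group at $\infty$, and
the Galois group of $\eta$ acts on it through $\Gamma\times1$.

\emph{Identification.} It now follows from \eqref{eq:boundary} that
$W=\Hom_{\Gamma\times1}(E,V)$ is non-zero. It is a representation of the second
factor, and $E\boxtimes W\subset V$. By Lemma \ref{lem:symmetric}, $V$ also
contains $W\boxtimes E$.

Suppose that $\dim W=1$. These two subrepresentations are then irreducible and
not isomorphic, so $V$ is their direct sum, and
$V|_{1\times\Gamma}=W^{\oplus2}\oplus E$. Since $H^2(G)=0$, the character $W$ is
non-trivial, and so $H^0(G')=0$. Since $H^1(G)=0$, the finitely supported sheaf
$G'/G$ has no sections, and so $G=G'$. But then
$\dim G_\infty=2\dim W^I+1$ is odd, contradicting \eqref{eq:boundary}.

Hence $\dim W=2$ and $E\boxtimes W\cong V\cong W\boxtimes E$. Restricting to one
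factor gives $W\cong E$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By Proposition \ref{prop:alpha} and Theorem \ref{thm:perverse}, only the Hecke
property remains. Proposition \ref{prop:generic} and Schur's lemma provide a
rank 1 sheaf $\nu$ on $\operatorname{Spec}k$ and an isomorphism
\begin{equation}\label{eq:iso}
  K\otimes\nu\cong\cL\boxtimes\cL
\end{equation}
over a dense open subset of $U\times U$. Let $S\subset U$ be the image of this
subset under the first projection. By Propositions
\ref{prop:transform-cuspidal}(1) and \ref{prop:extension}, the isomorphism
extends to $S\times M$. Lemma \ref{lem:symmetric} turns it into an isomorphism
over $(M\times S)\setminus\Delta$. This open substack meets every fibre of the
first projection to $M$, so a second application of Proposition
\ref{prop:extension} gives \eqref{eq:iso} on all of $M\times M$.

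Restrict \eqref{eq:iso} to $M\times\{z\}$, where $z$ is the open point of
$Z_{\infty,1}$. By Proposition \ref{prop:transform-cuspidal}(2) we get
$\cL\otimes\nu\cong\cL\otimes\lambda$, and so $\nu\cong\lambda$.

Up to a shift, pullback along a $\Gm$-torsor detects perversity and is fully
faithful on perverse sheaves. So \eqref{eq:iso} descends to $\Coh\times M$.
Together with Lemma \ref{lem:unstable}, this proves the case $d=1$ of
\[
  \Hk A^{d-1}\otimes\lambda\cong A^d\boxtimes\cL .
\]
The twist $T_\infty$ acts on $\cH$, $\Bun$ and $M$, compatibly with $p$ and
$q$. It is the identity on $U\subset M$, so it preserves $\cL$. The formula
therefore holds for all $d$. Tensoring it with $\lambda^{\otimes(1-d)}$ gives
$\Hk\Aut_E\cong\Aut_E\boxtimes\cL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $F$ be a Hecke eigensheaf for $E$. If $\cE$ is unstable, then
$F_{\cE}\otimes E$ is an extension of constant complexes by Lemma
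\ref{lem:unstable}, which forces $F_{\cE}=0$. Restricting the Hecke property to
$\{N\}\times M$ therefore gives
\[
  \rho_!\rho^*\bar\alpha^*F[1]\cong F_N\otimes\cL .
\]
Since $\rho$ is a $\Gm$-torsor, the left side is an extension of
$\bar\alpha^*F[-1](-1)$ by $\bar\alpha^*F$. Both $\bar\alpha^*F$ and $\cL$ lie
in perverse degree 1 on $M$. Taking perverse cohomology in that degree, we find
$\bar\alpha^*F\cong W\otimes\cL$ with $W=H^0(F_N)$. This descends to $\Coh$ as
before, and hence $F|_{\Bun^1}\cong W\otimes\alpha_!\cL$.
\end{proof}

\begin{thebibliography}{BBD82}

\bibitem[Ari01]{Ari}
D.~Arinkin, \emph{Orthogonality of natural sheaves on moduli stacks of
$\mathrm{SL}(2)$-bundles with connections on $\bP^1$ minus 4 points},
Selecta Math. (N.S.) \textbf{7} (2001), 213--239.

\bibitem[BBD82]{BBD}
A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers},
Ast\'erisque \textbf{100} (1982).

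\bibitem[DG16]{DG}
V.~Drinfeld and D.~Gaitsgory, \emph{Geometric constant term functor(s)},
Selecta Math. (N.S.) \textbf{22} (2016), 1881--1951.

\bibitem[Dri87]{Dri}
V.~Drinfeld, \emph{Two-dimensional $\ell$-adic representations of the Galois
group of a global field of characteristic $p$ and automorphic forms on
$\mathrm{GL}(2)$}, J. Soviet Math. \textbf{36} (1987), 93--105.

\bibitem[FGV02]{FGV}
E.~Frenkel, D.~Gaitsgory and K.~Vilonen, \emph{On the geometric Langlands
conjecture}, J. Amer. Math. Soc. \textbf{15} (2002), 367--417.

\bibitem[GL87]{GL}
W.~Geigle and H.~Lenzing, \emph{A class of weighted projective curves arising
in representation theory of finite dimensional algebras}, in: Singularities,
representation of algebras, and vector bundles, Lecture Notes in Math. 1273,
Springer, 1987, 265--297.

\bibitem[Hei04]{Hei}
J.~Heinloth, \emph{Coherent sheaves with parabolic structure and construction
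of Hecke eigensheaves for some ramified local systems}, Ann. Inst. Fourier
\textbf{54} (2004), 2235--2325; arXiv:math/0302210.

\bibitem[Lan24]{Lan}
A.~Landesman, \emph{Invariance of the tame fundamental group under base change
between algebraically closed fields}, Essential Number Theory \textbf{3}
(2024); arXiv:2005.09690.

\bibitem[LM93]{LM}
H.~Lenzing and H.~Meltzer, \emph{Sheaves on a weighted projective line of genus
one, and representations of a tubular algebra}, in: Representations of algebras
(Ottawa, 1992), CMS Conf. Proc. 14, 1993, 313--337.

\bibitem[LO]{LO}
Y.~Laszlo and M.~Olsson, \emph{The six operations for sheaves on Artin stacks
II: adic coefficients}, Publ. Math. IH\'ES \textbf{107} (2008), 169--210; and
\emph{Perverse $t$-structure on Artin stacks}, Math. Z. \textbf{261} (2009),
737--748.

\bibitem[SGA5]{SGA5}
A.~Grothendieck et al., \emph{Cohomologie $\ell$-adique et fonctions $L$},
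Lecture Notes in Math. 589, Springer, 1977.

\bibitem[udB19]{udB}
N.~uit de Bos, \emph{An explicit geometric Langlands correspondence for the
projective line minus four points}, arXiv:1906.03240 (2019).

\bibitem[Yok95]{Yok}
K.~Yokogawa, \emph{Infinitesimal deformation of parabolic Higgs sheaves},
Internat. J. Math. \textbf{6} (1995), 125--148.

\end{thebibliography}

\end{document}
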